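\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\IC}{\mathsf{IC}}
\newcommand{\Disc}{\mathrm{Disc}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof of the discrepancy lower bound\\ for information complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Braverman and Weinstein that computing
a Boolean function $f$ under an arbitrary input distribution $\mu$ reveals
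$\Omega(\log(1/\Disc_\mu(f)))$ bits of information to the players. The proof uses neither
rejection sampling nor hashing. Each player writes down one explicit unit vector. The inner
product of the two vectors is a scaled copy of the protocol's expected output, with the
transcripts that reveal too much damped. A random hyperplane then produces a biased rectangle.

The same argument gives the optimal leading constant: for each fixed error $\eps<1/2$, the
information complexity is at least $(2(1-2\eps)-o(1))\log(1/\Disc_\mu(f))$.
\end{abstract}

\section{Introduction}

Our goal is a simple proof that functions of small discrepancy have large information
complexity. Alice holds $x$ and Bob holds $y$, where $(x,y)$ is drawn from a distribution $\mu$
on $\cX\times\cY$, and they wish to compute a function $f:\cX\times\cY\to\{0,1\}$. The
information complexity $\IC_\mu(f,\eps)$ measures how much they must learn about each other's
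inputs if they are to err with probability at most $\eps$. It equals the amortized communication
cost of solving many independent instances \cite{BR11}, so lower bounds on it yield direct sum
theorems.

For communication, the discrepancy bound takes a few lines: a short protocol has few
transcripts, each transcript is a rectangle, and each rectangle contributes little to the
advantage. A protocol that reveals little information may have any number of transcripts, and
this count fails. Braverman and Weinstein \cite{BW12} overcame the obstacle with a sampling
procedure that simulates the protocol with small success probability. We replace that procedure
by the computation of one inner product.

\subsection{Our results}

The discrepancy of $f$ under $\mu$ is
\[
\Disc_\mu(f)=\max_{S\subseteq\cX,\ T\subseteq\cY}\
\Bigl|\sum_{(x,y)\in S\times T}\mu(x,y)\,(-1)^{f(x,y)}\Bigr|.
\]
Part (a) of the following theorem is the main theorem of \cite{BW12}, with an explicit constant.
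Part (b) comes from the same proof with a different choice of one parameter.

\begin{theorem}\label{thm:main}
Let $f:\cX\times\cY\to\{0,1\}$, let $\mu$ be any distribution on $\cX\times\cY$, and suppose that
$L=\log(1/\Disc_\mu(f))$ is at least $10$. Then
\begin{enumerate}
\item[(a)] $\IC_\mu(f,1/10)\ge 2L/5$;
\item[(b)] $\IC_\mu(f,\eps)\ge 2(1-2\eps)L-2\log L-17$ for every $0\le\eps\le 1/2$.
\end{enumerate}
\end{theorem}

\begin{remark}
In particular, $\IC_\mu(f,1/10)\ge 2L/5-4$ with no assumption on $L$. A threshold or an additive
constant is needed in any form of the theorem. If $x=y$ is a uniform bit and $f(x,y)=x$, then
$L=1$, yet announcing $x$ teaches neither player anything.
\end{remark}

The coefficient $2(1-2\eps)$ cannot be improved. For the inner product modulo $2$ on $n$ bits
under the uniform distribution, Lindsey's lemma gives $L\ge n/2$ (see \cite{KN97}). Suppose that
with probability $1-2\eps$, decided by public coins, Alice sends $x$ and Bob announces the answer,
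and that otherwise they output a public random bit. The error is $\eps$, and the information cost
is at most $(1-2\eps)(n+1)\le(1-2\eps)(2L+1)$.

The key idea is the following. The information cost is twice the expected logarithm of a
likelihood ratio $Z$, and we would like to disregard the transcripts on which $Z$ exceeds a
threshold $K$. Neither player can test this condition alone. However, for each transcript,
$Z/K=s/t$ for a number $s$ known to Alice and a number $t$ known to Bob. The quantity
$\min(s/t,t/s)$ is the inner product of two normalized indicator functions of intervals, one
depending on $s$ and the other on $t$. It is proportional to $Z$ below the threshold and decays
above it, which is exactly the cutoff we need.

\subsection{Comparison and connections to prior results}

The closest earlier work is that of Braverman and Weinstein \cite{BW12} and of Kerenidis,
Laplante, Lerays, Roland and Xiao \cite{KLLRX12}, both building on Braverman \cite{Bra11}. In these
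proofs the players generate many candidate transcripts, filter them by a two-sided rejection test,
and try to agree on one by hashing. The analysis bounds the probability of success from above and
below, compares the conditional law of the sample with the true law, and accounts for hash
collisions. None of these steps occurs here. Kerenidis et al.\ obtain more from their simulation,
namely a lower bound by the relaxed partition bound, which we do not reprove. To our knowledge,
the earlier proofs for general $\mu$ all go through a simulation of this kind.

Other arguments are known in related settings. Chakrabarti, Kondapally and Wang \cite{CKW12} treat
product distributions. Prabhakaran and Prabhakaran \cite{PP16} treat external information, which
can be larger than the internal information considered here. Sherstov \cite[Appendix~C]{She26}
gives a direct proof, for every error below $1/2$, of a lower bound in terms of the spectral norm.
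For the inner product under the uniform distribution, Cai and Zhu \cite{CZ26} prove the bound
$(1-2\eps)n-O(1)$ and observe that the protocol above matches it. For that function their error
term is better than the $O(\log n)$ given by Theorem~\ref{thm:main}(b).

Several of our ingredients are borrowed. The plan of discarding transcripts with a large likelihood
ratio and settling for an advantage of $2^{-O(I)}$ is from \cite{Bra11,BW12}, and
Claim~\ref{cl:tail} is a variant of the tail bound used there. That a constant number of bits
suffices for such an advantage was observed in \cite{KLLRX12}. Square roots of transcript
probabilities appear in \cite{BJKS04}. The link between discrepancy and systems of unit vectors is
due to Linial and Shraibman \cite{LS09}, and hyperplane rounding goes back to Grothendieck
\cite{Gro53} and Goemans and Williamson \cite{GW95}. Sherstov \cite{She26} studies protocols that
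\emph{end} with the players holding unit vectors, and rounds these to signs; our vectors take the
place of the whole protocol. The kernel $\min(s/t,t/s)$ is classical. Our contribution is its use
in Lemma~\ref{lem:vectors}.

\section{Preliminaries}

\paragraph{Notation.}
The sets $\cX,\cY$ are finite and $(X,Y)\sim\mu$. We delete the inputs whose marginal probability
is zero, which affects neither the discrepancy nor the information cost. We write
$F=(-1)^{f(X,Y)}$. The symbol $\log$ denotes the binary logarithm, and $\ln$ the natural one.

\subsection{Communication Complexity}

A protocol $\tau$ may use public and private coins. Its transcript $M$ consists of the public coins
and all the messages, and it determines the output. We write $\sigma(m)\in\{\pm1\}$ for $-1$ raised
to the output on transcript $m$. Thus $\tau$ has error at most $\eps$ under $\mu$ if and only if
$\E[F\sigma(M)]\ge1-2\eps$.

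Let $p_{xy}(m)$ be the probability of transcript $m$ on input $(x,y)$.\footnote{If the public coins
are not discrete, condition the probabilities of transcripts on the coins, and read $\sum_m$ as the
average over the coins of a sum over the leaves of the protocol tree. Nothing else changes.}
It is a product of one factor for the public coins and one factor for each message. Grouping these
factors by speaker, with the first assigned to Alice, gives
\begin{equation}\label{eq:product}
p_{xy}(m)=a_x(m)\,b_y(m)
\end{equation}
for nonnegative functions $a_x,b_y$. We use no other property of protocols.

\subsection{Information Theory: the cost of a protocol as a likelihood ratio}

The information cost of $\tau$ is $\IC_\mu(\tau)=I(M;Y\mid X)+I(M;X\mid Y)$, and $\IC_\mu(f,\eps)$
is its infimum over the protocols with error at most $\eps$ under $\mu$. Put
\[
u_x(m)=\Pr[M=m\mid X=x],\qquad v_y(m)=\Pr[M=m\mid Y=y],\qquad
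Z=\frac{p_{XY}(M)}{\sqrt{u_X(M)\,v_Y(M)}}.
\]
By the definition of conditional mutual information,
\begin{equation}\label{eq:cost}
\IC_\mu(\tau)=\E\log\frac{p_{XY}(M)}{u_X(M)}+\E\log\frac{p_{XY}(M)}{v_Y(M)}=2\,\E\log Z.
\end{equation}
By \eqref{eq:product}, $u_x(m)>0$ implies $a_x(m)>0$, and $v_y(m)>0$ implies $b_y(m)>0$. Hence,
when $\mu(x,y)>0$, we have $p_{xy}(m)>0$ if and only if $u_x(m)v_y(m)>0$. No division by zero will
occur below.

\subsection{Random Hyperplanes}

We need one standard fact, whose proof is recalled in the appendix.

\begin{fact}[\cite{Gro53,GW95}]\label{fact:round}
If $U,V$ are unit vectors in a finite-dimensional Euclidean space and $g$ is a standard Gaussian
vector in that space, then $\E_g[\sgn\ip gU\,\sgn\ip gV]=\frac2\pi\arcsin\ip UV$.
\end{fact}

\section{Proof of Theorem \ref{thm:main}}

Theorem~\ref{thm:main} rests on the following statement, which turns a protocol of low information
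cost into one sign for each player.

\begin{theorem}\label{thm:signs}
Let $\tau$ compute $f$ with error at most $\eps$ and information cost $I$ under $\mu$. For every
$K>e$ there are functions $A:\cX\to\{\pm1\}$ and $B:\cY\to\{\pm1\}$ such that
\[
\E[F\,A(X)B(Y)]\ \ge\ \frac{2}{\pi K}\Bigl(1-2\eps-\frac{I}{2\log(K/e)}-\frac1{K^2}\Bigr).
\]
\end{theorem}

We begin by deducing the lower bound from it.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The product $A(x)B(y)$ is constant on each of four rectangles that partition $\cX\times\cY$, so
$\E[F\,A(X)B(Y)]\le4\Disc_\mu(f)=4\cdot2^{-L}$. Rearranging Theorem~\ref{thm:signs} and taking the
infimum over $\tau$ gives, for every $K>e$,
\[
\IC_\mu(f,\eps)\ \ge\ 2\log(K/e)\,\bigl(1-2\eps-2\pi K2^{-L}-K^{-2}\bigr).
\]
For (a), take $K=2^{L/2}\ge32$. The right side is at least
$(L-3)\bigl(\frac45-\frac{2\pi}{32}-\frac1{1024}\bigr)\ge\frac{7L}{10}\cdot\frac35\ge\frac{2L}5$.
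For (b), take $K=2^L/L$. The right side is at least
$2(L-\log(eL))(1-2\eps-7/L)\ge2(1-2\eps)L-2\log L-17$.
\end{proof}

The main step toward Theorem~\ref{thm:signs} is an exact identity.

\begin{lemma}\label{lem:vectors}
For every $K>0$ there are unit vectors $U_x$ $(x\in\cX)$ and $V_y$ $(y\in\cY)$ in a real Hilbert
space such that, whenever $\mu(x,y)>0$,
\[
\ip{U_x}{V_y}=\frac1K\,\E\bigl[\sigma(M)\min(1,K^2/Z^2)\bigm|X=x,\ Y=y\bigr].
\]
\end{lemma}

\begin{proof}
For $s>0$ let $\varphi_s=s^{-1}\mathbf 1_{[0,s^2]}\in L^2(\mathbb R)$. These are unit vectors, and
$\ip{\varphi_s}{\varphi_t}=\min(s/t,t/s)$. Take one copy of $L^2(\mathbb R)$ for each transcript
$m$. In their orthogonal sum, define $U_x$ and $V_y$ block by block:
\begin{align*}
U_x(m)&=\sigma(m)\sqrt{u_x(m)}\;\varphi_s,& s&=a_x(m)\big/\sqrt{u_x(m)},\\
V_y(m)&=\sqrt{v_y(m)}\;\varphi_t,& t&=K\sqrt{v_y(m)}\big/b_y(m).
\end{align*}
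We set $U_x(m)=0$ if $u_x(m)=0$, and $V_y(m)=0$ if $v_y(m)=0$. Then
$\|U_x\|^2=\sum_m u_x(m)=1$ and $\|V_y\|^2=\sum_m v_y(m)=1$.

Fix $(x,y)$ with $\mu(x,y)>0$. Only the blocks with $p_{xy}(m)>0$ contribute to $\ip{U_x}{V_y}$.
For such a block let $z=p_{xy}(m)/\sqrt{u_x(m)v_y(m)}$ be the corresponding value of $Z$. By
\eqref{eq:product} we have $s/t=z/K$, so the block contributes
\[
\sigma(m)\,\frac{p_{xy}(m)}{z}\,\min\Bigl(\frac zK,\frac Kz\Bigr)
=\frac1K\,p_{xy}(m)\,\sigma(m)\min\Bigl(1,\frac{K^2}{z^2}\Bigr).
\]
Summing over $m$ proves the lemma.
\end{proof}

The damping factor $\min(1,K^2/Z^2)$ differs from $1$ only when $Z>K$. This is rare if the
information cost $I$ is small.

\begin{claim}\label{cl:tail}
For $K>e$ we have $\Pr[Z>K]\le I/(2\log(K/e))$.
\end{claim}

\begin{proof}
By Cauchy--Schwarz, $\E[1/Z]=\E\sum_m\sqrt{u_X(m)v_Y(m)}\le1$. Together with \eqref{eq:cost}, this
shows that the nonnegative random variable $\ln Z+1/Z-1$ has mean at most $(I/2)\ln2$. It exceeds
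$\ln(K/e)$ when $Z>K$, so the claim follows from Markov's inequality.
\end{proof}

It remains to round the vectors.

\begin{proof}[Proof of Theorem \ref{thm:signs}]
Let $C=\ip{U_X}{V_Y}$. Lemma~\ref{lem:vectors} gives $|C|\le1/K$ and
\[
K\,\E[FC]=\E\bigl[F\sigma(M)\min(1,K^2/Z^2)\bigr]\ \ge\ 1-2\eps-\Pr[Z>K].
\]
Let $g$ be a standard Gaussian vector in the span of the finitely many vectors $U_x,V_y$, and set
$A(x)=\sgn\ip g{U_x}$ and $B(y)=\sgn\ip g{V_y}$. For $|c|\le1$ we have $|\arcsin c-c|\le|c|^3$,
because the Taylor coefficients of $\arcsin c-c$ start in degree $3$, are nonnegative, and sum to
$\pi/2-1<1$. So by Fact~\ref{fact:round},
\[
\E_g\,\E[F\,A(X)B(Y)]=\frac2\pi\,\E[F\arcsin C]
\ \ge\ \frac2{\pi K}\Bigl(1-2\eps-\Pr[Z>K]-\frac1{K^2}\Bigr).
\]
Apply Claim~\ref{cl:tail}, and fix a value of $g$ that does at least as well as the average.
\end{proof}

The weak compression theorem of \cite[Theorem~2]{BW12} is also an immediate consequence.

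\begin{corollary}
Let $I_\mu=\IC_\mu(f,1/10)$. There is a deterministic two-bit protocol that computes $f$ with
probability at least $1/2+2^{-I_\mu-7}$ under $\mu$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:signs} with $K=e\,2^{I_\mu+1}$ to a protocol with error at most $1/10$ and
information cost at most $I_\mu+1$. The expression in parentheses is at least
$4/5-1/2-1/(4e^2)>1/4$. The players exchange $A(x)$ and $B(y)$ and take the product as their guess
for $F$. They are right with probability at least $1/2+1/(4\pi K)\ge1/2+2^{-I_\mu-7}$.
\end{proof}

\appendix

\section{Proof of Fact \ref{fact:round}}

Let $\theta\in[0,\pi]$ be the angle between $U$ and $V$. The cases $U=\pm V$ are immediate.
Otherwise, the projection of $g$ onto the plane spanned by $U$ and $V$ has a uniformly random
direction. The two signs differ when this direction lies in one of two opposite arcs of length
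$\theta$, which happens with probability $\theta/\pi$. The expected product of the signs is
therefore $1-2\theta/\pi=\frac2\pi\arcsin(\cos\theta)$. \qed

\end{document}
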